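\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\MaxkCSP}{\textsc{Max $k$-CSP}}
\newcommand{\MaxCSP}[1]{\textsc{Max CSP}(#1)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Cand}{Cand}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Size of Reductions to Approximation Resistant Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

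\begin{abstract}
Predicates that support a pairwise independent distribution are
approximation resistant, but the known hardness proofs for the sparsest
of them enlarge the instance by a polynomial of high degree. We prove
that this is unavoidable for local reductions from Label Cover, a class
that contains long code tests, parallel repetition, direct sums and
their compositions. For Label Cover instances on $n$ vertices and
completeness close to $1$ we obtain the following, unconditionally.
\begin{itemize}
\item For fixed $d$, a local reduction to \MaxkCSP{} with $o(n^d)$
  variables has soundness at least $2^{\Omega(k^{1/d})}/2^k$.
\item Hence the soundness $2^{O(\sqrt k)}/2^k$ of Samorodnitsky and
  Trevisan (STOC'00) is optimal at subquadratic size, and the soundness
  $O(k)/2^k$ given by pairwise independence needs
  $n^{\Omega(\log k/\log\log k)}$ variables.
\item For the pairwise independent Reed--Solomon predicate of arity $k$,
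  the optimal size is $\Theta(n^{k-2})$. The upper bound is Chan's
  direct sum construction, which therefore cannot be derandomized.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of \MaxkCSP{} is a weighted set of constraints, each on at
most $k$ boolean variables, and the goal is to satisfy as much weight as
possible. In $\MaxCSP{P}$, where $P\subseteq[q]^k$, every constraint
requires $k$ literals on distinct variables to form a pattern in $P$. A
literal is a variable composed with a permutation of $[q]$. The predicate
$P$ is \emph{approximation resistant} if it is hard to distinguish value
$1-\epsilon$ from value $|P|/q^k+\epsilon$, for every $\epsilon>0$.

Austrin and Mossel \cite{AM} proved, under Khot's Unique Games Conjecture
\cite{Khot}, that $P$ is approximation resistant whenever it supports a
balanced pairwise independent distribution. This gives hardness
$(1+o(1))k/2^k$ for \MaxkCSP{}, which is now matched by algorithms
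\cite{Bakshi,Mak}. They asked whether the conjecture could be replaced by
something weaker. Chan \cite{Chan} removed it for pairwise independent
subgroups, and a proof of the conjecture itself has recently been
announced \cite{UG}. For polynomial time, the picture is thus essentially
complete.

It is not known how hard these problems are. Barak, Chan and Kothari
\cite{BCK} showed that every pairwise independent boolean predicate
resists sum-of-squares relaxations of linear degree, which suggests that
nearly exponential time is needed. The standard way to derive such a
bound from the hardness of 3SAT is to start from Label Cover, to which
3SAT reduces with almost linear blow-up \cite{MR,BMV}. A further reduction
with $N=n^d$ variables then rules out time $2^{N^{1/d-\epsilon}}$,
provided 3SAT needs time $2^{n^{1-o(1)}}$.

The known reductions are far from $d=1$. The test of Samorodnitsky and
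Trevisan \cite{ST00} has linear size, but its soundness is only
$2^{O(\sqrt k)}/2^k$. Chan reaches $O(k)/2^k$ with about $n^k$ variables.
Unique Games has a subexponential algorithm \cite{ABS}, so on that route
the exponent has to grow with $1/\epsilon$. Can a single reduction have
both small size and the soundness given by pairwise independence?

\subsection{Our contributions}

We show that the answer is no for \emph{local} reductions. Informally, a
reduction is local if each constraint it writes depends on a bounded
number of Label Cover constraints, and each symbol of the honest proof
depends on a bounded number of labels (Definition~\ref{def:local}). The
encoding and the test are otherwise arbitrary. They may depend on the
Label Cover graph in any way, and need not be efficiently computable. The
\emph{size} of the reduction is its number of variables.

\begin{theorem}\label{thm:main}
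Let $k\ge3$ and $d\ge1$ be integers. A local reduction from Label Cover to
\MaxkCSP{} with completeness $0.999$ and size $o(n^d)$ has soundness at
least
\[
  k^{-9d}\cdot\frac{2^{k^{1/d}/64}}{2^k}.
\]
\end{theorem}

The reduction of \cite{ST00} is local, so for $d=2$ the theorem is tight
up to the constant in the exponent.

\begin{corollary}\label{cor:main}
For local reductions to \MaxkCSP{} with completeness $0.999$, the best
soundness at size $o(n^2)$ is $2^{\Theta(\sqrt k)}/2^k$. Soundness
$k^{O(1)}/2^k$ requires size $n^{\Omega(\log k/\log\log k)}$.
\end{corollary}

The second statement covers all the boolean predicates with $O(k)$
accepting inputs in \cite{AM}, and the random predicates with $O(k^2)$
accepting inputs of Austrin and H\aa stad \cite{AH}.

For structured predicates we get sharper bounds. Let $q\ge k$ be a prime
power and let $\zeta_1,\dots,\zeta_k\in\F_q$ be distinct. The
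\emph{Reed--Solomon predicate} accepts the $q^2$ vectors
$(x+\zeta_jx')_{j\in[k]}$ with $x,x'\in\F_q$. It gives the hardness
$q^2/q^k$ in \cite{AM}.

\begin{theorem}\label{thm:RS}
Let $P$ be the Reed--Solomon predicate of arity $k\ge3$, and let
$\epsilon>0$ be small enough. Among local reductions to $\MaxCSP{P}$ with
completeness $1-\epsilon$ and soundness $q^2/q^k+\epsilon$, there is one of
size $O(n^{k-2})$ and none of size $o(n^{k-2})$.
\end{theorem}

For $k=2^\ell-1$, the \emph{Hadamard predicate} accepts the truth tables of
the linear functions on $\F_2^\ell\setminus\{0\}$.

\begin{theorem}\label{thm:Had}
Let $P$ be the Hadamard predicate with $\ell\ge2$, and let $\epsilon>0$ be
small enough. No local reduction to $\MaxCSP{P}$ with completeness
$1-\epsilon$ and soundness $(k+1)/2^k+\epsilon$ has size $o(n^{\ell-1})$.
\end{theorem}

We do not settle the running time needed for these problems. What we prove
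is that the standard method cannot show it to be nearly exponential, and,
in Theorem~\ref{thm:RS}, exactly how far that method goes.

\subsection{Related work}

The closest earlier results are those of Samorodnitsky and Trevisan
\cite{ST06} and Lovett \cite{Lovett}. They show that a $k$-query linearity
test with perfect completeness has soundness at least roughly
$2^{\sqrt{2k}}/2^k$, because of quadratic functions. That obstruction
concerns one encoding, and the noisy long code tests of
\cite{ST06,AM,Chan} avoid it. Theorem~\ref{thm:main} shows that the
threshold $\sqrt k$ returns for every local encoding once the proof is
short.

Feige and Kilian \cite{FK} and Moshkovitz, Ramnarayan and Yuen \cite{MRY}
proved limits on derandomized parallel repetition. These concern the cost
of making the Label Cover soundness small, whereas our reductions may
assume it to be any positive constant. Ben-Sasson et al.\ \cite{BHLM}
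proved a tradeoff between length and soundness for three-query PCPs of
proximity. We know of no earlier unconditional lower bound on the size of
reductions to \MaxkCSP{}.

Our proof runs the reduction on a random Label Cover instance, which is far
from satisfiable but has consistent local solutions. This part follows
\cite{BGMT,BCK}. A cheating prover wants many of the $k$ queries to be
answered from one local solution. Reveal such a solution a little at a
time. If the constraint accepts at most $2^h$ patterns, the answers carry
about $h$ bits in total, so by the chain rule some steps are informative
about $\Omega(k/h)$ answers at once. We call the vertex revealed at such a
step an \emph{anchor}. The queries agree on an anchor by correlated
sampling \cite{KT,Hol}, and each agreement cuts the number of variables in
play by a factor $\Omega(n)$. After $d-1$ rounds, one local solution serves
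all that remain.

The main difficulty is that the order of revealing depends on the
constraint, while each variable must choose its anchor without knowing the
constraint. Lemma~\ref{lem:anchor} resolves this. For Theorems
\ref{thm:RS} and \ref{thm:Had} we replace entropy by a potential function,
in the manner of Burkholder's method \cite{Burk} and of convexity along
restricted directions \cite{MP}.

\section{Definitions}

\subsection{Label Cover and local reductions}

A Label Cover instance consists of a $D$-regular bipartite graph
$G=(U,V,E)$ with $|U|=|V|=n$, label sets $\Sigma_U$ and $\Sigma_V$, and for
each edge $e$ a projection $\pi_e:\Sigma_U\to\Sigma_V$ taking every value
equally often. A labelling $a$ satisfies $e=uv$ if $\pi_e(a_u)=a_v$. The
value of the instance is the largest fraction of edges that one labelling
satisfies.

\begin{definition}\label{def:local}
A \emph{local reduction} with completeness $c$ and soundness $s$ specifies
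a threshold $\delta\in(0,1]$ and, for each $(D,\Sigma_U,\Sigma_V)$, a
locality $r$. To each graph $G$ it associates:
\begin{itemize}
\item a set $\cY$ of variables;
\item a distribution over \emph{slots}, where a slot reads the projections
  on a fixed set of at most $r$ edges and outputs a constraint;
\item for each $y\in\cY$ a \emph{witness function} $f_y$, which reads the
  labels of a fixed set of at most $r$ vertices and the projections on a
  fixed set of at most $r$ edges, and outputs a value for $y$.
\end{itemize}
If a labelling satisfies all edges, the values $f_y$ must satisfy the
constraint of a random slot with probability at least $c$. If the instance
has value at most $\delta$, no assignment may do so with probability above
$s$. The reduction has size $O(n^d)$, or $o(n^d)$, if $|\cY|$ obeys this
bound for each fixed $(D,\Sigma_U,\Sigma_V)$.
\end{definition}

A long code test has size $O(n)$. Applying it after $d$-fold parallel
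repetition, or taking the direct sum of $d$ such tests, gives size
$O(n^d)$. After adding $k$ dummy variables, we may assume that every
constraint of \MaxkCSP{} has exactly $k$ distinct variables.

\subsection{A random instance}

Fix a local reduction with completeness $1-\epsilon$ and threshold
$\delta$. Put $t=2k+3$ and $D=\lceil4t/\delta\rceil$, and take a prime
$Q\ge\max(D,4^{2/\delta})$. Let $\Sigma_V=\F_Q$, and let $\Sigma_U$ be the
polynomials over $\F_Q$ of degree less than $t$. Let $r$ be the locality
for these parameters, and put $L=(krD)^2$. The numbers $4,4^2,\dots,4^L$
are called \emph{scales}. The next three lemmas are standard in kind and
are proved in the appendix.

\begin{lemma}\label{lem:graph}
There is $\gamma>0$ such that for all large $n$ some $D$-regular bipartite
graph $G$ has girth above $5\cdot4^L$, and each of its subgraphs with
$i\le\gamma n$ vertices has at most $(1+\frac1{4D})i$ edges.
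\end{lemma}

Fix such a $G$. We call the vertices of $U$ \emph{checks} and those of $V$
\emph{points}, and write $\Gamma(u)$ for the neighbours of $u$. Give the
edges at each check distinct elements $\zeta_e\in\F_Q$. A vector
$b\in\F_Q^E$ defines the instance $\pi_e(a)=a(\zeta_e)+b_e$.

A check $u$ is \emph{inside} $X\subseteq V$ if $\Gamma(u)\subseteq X$. A
\emph{solution} on $X$ is a labelling of $X$ such that every check inside
$X$ has a label, necessarily unique, satisfying all its edges. The set $X$
is \emph{closed} if every check not inside it has at most one neighbour in
it, and \emph{flat} if every such check has at most two.

\begin{lemma}\label{lem:closure}
(a) If $|X|\le\gamma n/(4D)$, then $X$ lies in a closed set of size at most
$2D|X|$.
(b) If $X\subseteq X'$, $X$ is flat and $|X'|\le\gamma n/2$, then each
solution on $X$ has the same positive number of extensions to a solution
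on $X'$. This number does not depend on $b$.
\end{lemma}

So the uniform distributions $\mu_X$ on solutions, for flat $X$ with
$|X|\le\gamma n/(8D)$, are consistent with each other. All expectations
over labels below refer to these distributions. Once $b$ is fixed, each
$f_y$ is a function of the solution on a set $S_y$ of at most $rD$ points.
For a slot $C$, let $\epsilon_C$ be the probability that the witness values
violate its constraint.

\begin{lemma}\label{lem:instance}
For large $n$ there is $b$ such that the Label Cover instance has value at
most $\delta$ and $\E_C[\epsilon_C]\le2\epsilon$.
\end{lemma}

We fix this $b$. Any assignment to $\cY$ now gives a lower bound on the
soundness of the reduction.

\subsection{Trees and characters}

Let $Z$ be closed with $|Z|\le\gamma n/(10D)$. Let $G_Z$ be $G$ with $Z$ and
the checks inside $Z$ deleted. A scale $R$ is \emph{good} for a set $S$ of
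at most $krD$ points if no two points of $S\setminus Z$ have distance in
$(R,4R]$ in $G_Z$. Each pair rules out at most one scale, so at least half
of the scales are good.

For good $R$, being at distance at most $R$ is an equivalence relation on
$S\setminus Z$. The \emph{tree} of a class consists of its points, the
checks on shortest paths of $G_Z$ between them, and all neighbours of these
checks in $G_Z$. It lies within distance $R/2+1$ of the class, and within
distance $3R/2+1$ of any one point of the class. By the girth bound it is
indeed a tree, and no further check has two neighbours in it. Different
trees are at distance more than $2$. Hence the union $X(S)$ of $Z$ and the
points of the trees is flat. The checks inside $X(S)$ are those inside $Z$
and those of the trees.

Given the labels $a_Z$ on $Z$, the solutions on $X(S)$ form a coset of a
vector space $H(S)=\bigoplus_\cT H(\cT)$, with one summand for each tree.
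Root $\cT$ at a point, and order its checks so that ancestors come first.
An element of $H(\cT)$ is obtained by choosing the value at the root and
then, for each check in turn, a polynomial with the given value at the
parent. The polynomial must also vanish at the neighbour in $Z$, if there
is one.

We identify a point with its coordinate functional on $H(S)$, and write
$\spn W$ for the span of those points of $W$ that are outside $Z$. The
description above gives two facts.
\begin{itemize}
\item[(T1)] Any $t-1=2k+2$ neighbours of a check in $\cT$ are linearly
  independent.
\item[(T2)] Let $u$ be a check with parent $v_0$, let $W$ be a set of its
  children, and let $W_0$ consist of the root and the neighbours of all
  earlier checks. Then
  $\spn{W_0\cup W}\cap\spn{\Gamma(u)}=\spn{\{v_0\}\cup W}$.
\end{itemize}
For (T2), note that an admissible polynomial at $u$ that vanishes on $v_0$
and $W$ extends to an element of $H(\cT)$ that vanishes on $W_0$.

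If $S_y\subseteq S$, the trees of $S_y$ are subtrees of distinct trees of
$S$. The restriction $H(S)\to H(S_y)$ is onto, so
$H(S_y)^*\subseteq H(S)^*$. We regard the values of $f_y$ as unit vectors:
$\pm1$ in Section~\ref{sec:main}, and the standard basis of $\R^q$ in
Section~\ref{sec:P}. For $\chi\in H(S_y)^*$, let $\Lambda_y(\chi)$ be the
squared norm of the Fourier coefficient at $\chi$ of $f_y$ on the coset,
averaged over $a_Z$. Then $\Lambda_y$ is a probability distribution, and
for $W\subseteq X(S)$,
\begin{equation}\label{eq:fourier}
  \E\big\|\E[f_y\mid a_{Z\cup W}]\big\|^2=\Lambda_y(\spn W).
\end{equation}

\section{Main theorem}\label{sec:main}

Suppose that $a_Z$ is known and that the other labels on $X(S)$ are revealed
in steps, in a random order independent of the labels. Each step is named
by a different vertex. For a function $g$ of the solution, let $\Inc_z(g)$
be the expected squared change in the conditional expectation of $g$ at the
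step named $z$. The expectation includes the order, and $\Inc_z(g)=0$ if
there is no such step. Orthogonality of martingale differences and the
Cauchy--Schwarz inequality give
\begin{align}
 \sum_z\Inc_z(g)&=\E\|g\|^2-\E\big\|\E[g\mid a_Z]\big\|^2,\label{eq:total}\\
 \sum_z|\Inc_z(g)-\Inc_z(g')|&\le\|g-g'\|_2\,\|g+g'\|_2.\label{eq:robust}
\end{align}

The next lemma is the heart of the paper. Its point is that $m_y$ depends on
$y$ alone, although the order depends on all $k$ variables.

\begin{lemma}[Anchors]\label{lem:anchor}
Fix $Z$ and a scale $R$. Each $y\in\cY$ has a function $m_y\ge0$ on the
vertices of $G_Z$, supported within distance $R$ of $S_y$ and of total mass
at most $2k+4$, with the following property. If $R$ is good for
$S=S_{y_1}\cup\dots\cup S_{y_k}$, then the labels on $X(S)$ can be revealed
in a random order such that
\[
  \Inc_z(f_{y_j})\le m_{y_j}(z)\qquad\text{for all $j$ and $z$.}
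\]
\end{lemma}

\begin{proof}
Fix an injection $\theta:U\to(0,1)$ for breaking ties. If $R$ is not good
for $S_y$, put $m_y=0$. Otherwise we proceed as follows.

\emph{Definition of $m_y$.} A nonzero $\chi\in H(S_y)^*$ has one component
for each tree. Divide $\Lambda_y(\chi)$ equally among its nonzero components,
and let $\omega(\psi)$ be the total weight received by the component $\psi$.
Thus $\sum_\psi\omega(\psi)\le1$. Call $\psi$ \emph{single} if it is a
multiple of a point, and in that case assign it to such a point. Let $w_y(v)$
be the weight assigned to $v$.

Let $\psi$ be a component that is not single. Among the connected sets $\cA$
of checks of its tree with $\psi\in\spn{\Gamma(\cA)}$, fix a minimal one. Here
two checks are adjacent if they share a point. Fix also a decomposition
$\psi=\sum_{u\in\cA}\psi_u$ with $\psi_u\in\spn{\Gamma(u)}$. Let $u_1,u_2$ be
distinct checks of $\cA$ maximizing
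$\mathrm{dist}(u_1,u_2)+\theta(u_1)+\theta(u_2)$, or let $u_1=u_2$ if
$|\cA|=1$. By (T1), $\psi_{u_i}$ has at most one representation using at most
$k+1$ neighbours of $u_i$. Let $\Cand(\psi)$ consist of $u_1$, $u_2$ and the
points occurring in these representations. Then $|\Cand(\psi)|\le2k+4$.

For a vertex $z$ of a tree of $S_y$, put
\[
 m_y(z)=\sum_{\psi:\,z\in\Cand(\psi)}\omega(\psi)+
 \begin{cases}
  w_y(z)&\text{if $z$ is a point,}\\
  \sum_{v\in\Gamma(z)}w_y(v)-\max_{v\in\Gamma(z)}w_y(v)&\text{if $z$ is a check,}
 \end{cases}
\]
and put $m_y(z)=0$ elsewhere. However a tree is rooted, the last expression is
at most the weight of the children of $z$. So the single components contribute
at most twice their weight, and the total mass is at most $2k+4$.

\emph{The order.} Treat the trees of $S$ one after another, in uniformly
random order. In each tree, choose a root point $o$ and reveal it in a step
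named $o$. Then visit the checks $u$ in increasing order of
$\mathrm{dist}(o,u)+\theta(u)$. At $u$, choose for each $j$ one child that
maximizes $w_{y_j}$, and call these at most $k$ children \emph{special}. Reveal
them one at a time, each in a step named by itself. Then reveal the remaining
children in one step named $u$.

Fix $y=y_j$. Say that a functional \emph{closes} at the first step after which
it lies in the span of the revealed points. By \eqref{eq:fourier},
$\Inc_z(f_y)$ is the probability that $\chi\sim\Lambda_y$ closes at $z$. Now
$\chi$ closes when its last nonzero component does, and each of these is
equally likely to be last. Hence
\[
  \Inc_z(f_y)=\sum_{\psi\text{ closes at }z}\omega(\psi).
\]

\emph{Single components.} A multiple of $v$ closes at $v$ if $v$ is a root or
is special. Otherwise, by (T1) and (T2), it closes at the parent check $u$ of
$v$. The weight closing at $u$ in this way is at most the sum of $w_y$ over the
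children of $u$ minus its maximum over them. Including the parent point does
not decrease this difference. It is zero if $u$ is not in a tree of $S_y$,
because $u$ then has at most one neighbour in those trees. So the second term
of $m_y$ accounts for all single components.

\emph{Other components.} It remains to show that every other $\psi$ closes at a
vertex of $\Cand(\psi)$. Let $u$ be the last check of $\cA$ to be visited. We
claim that $u\in\{u_1,u_2\}$. If not, the four-point condition for trees gives,
after possibly exchanging $u_1$ and $u_2$,
\[
 \mathrm{dist}(o,u)+\mathrm{dist}(u_1,u_2)
 \le\mathrm{dist}(o,u_1)+\mathrm{dist}(u,u_2).
\]
By the choice of $u_1,u_2$ this implies
$\mathrm{dist}(o,u)+\theta(u)\le\mathrm{dist}(o,u_1)+\theta(u_1)$. Equality is
impossible, so $u_1$ is visited after $u$, a contradiction.

Let $v_0$ be the parent of $u$. Before the visit to $u$, the functional
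$\psi-\psi_u$ is already in the revealed span. If $\psi$ were too, then (T2)
would give $\psi_u\in\spn{v_0}$. When $\cA=\{u\}$, this would make $\psi$
single. Otherwise $u$ meets the rest of $\cA$ only in $v_0$, since no
descendant of $u$ is in $\cA$. Then $\cA\setminus\{u\}$ would be connected and
its neighbours would span $\psi$, contradicting minimality.

So $\psi$ closes during the visit to $u$. Either it closes at $u$, or it closes
at a special child $v$. In the second case, (T2) shows that $\psi_u$ is a
combination of $v_0$ and special children in which $v$ has a nonzero
coefficient. This combination uses at most $k+1$ points, so
$v\in\Cand(\psi)$.
\end{proof}

\paragraph{Rounding.}
Let $B_y$ be the set of vertices within distance $4^L$ of $S_y$ in $G$, and let
$\beta\ge1$ be a constant bounding all $|B_y|$. Put
\[
  M=\Big\lfloor\frac{\gamma n}{20D^3}\Big\rfloor,\qquad
  \lambda=\frac1{k(2k+4)}.
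\]
For a nonempty $\cW\subseteq\cY$, call a vertex \emph{popular} if it lies in
$B_y$ for more than $\beta|\cW|/M$ variables $y\in\cW$. There are at most $M$
popular vertices. By Lemma~\ref{lem:closure} we can fix a closed set $Z(\cW)$,
of size at most $2D^2M\le\gamma n/(10D)$, that contains all popular points and
all neighbours of popular checks. We \emph{split} $\cW$ as follows.
\begin{enumerate}
\item Pick a uniformly random scale $R$, and form the functions $m_y$ for
  $Z(\cW)$ and $R$. The \emph{region} of $y$ is
  $\{(z,x):0<x\le m_y(z)\}$.
\item Draw a Poisson process of intensity $\lambda$ on
  $(U\cup V)\times(0,\infty)$, with respect to counting measure times Lebesgue
  measure. We call this measure \emph{area}.
\item A variable $y\in\cW$ whose region contains exactly one Poisson point
  joins that point. The variables that join the same point form a
  \emph{child} of $\cW$.
\end{enumerate}
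The only \emph{piece} of level $0$ is $\cY$. The pieces of level $i+1$ are the
children of the pieces of level $i$, each split independently. Pieces of the
same level are disjoint. For a slot $C$ with variables $y_1,\dots,y_k$, we
identify $y_j$ with $j$, and say that $R$ is good for $C$ if it is good for
$\bigcup_jS_{y_j}$.

\begin{lemma}[Splitting]\label{lem:split}
(a) If $|\cY|=o(n^d)$ and $n$ is large, then $S_y\subseteq Z(\cW)$ for every
piece $\cW$ of level $d-1$ and every $y\in\cW$.

(b) Fix $\cW$, $R$ and a slot $C$. Let $\Omega$ be a set of area $A$ contained
in the union of the regions of the variables of $C$ in $\cW$. With probability
at least $\lambda A/e$, there are $x\in\Omega$ and a child of $\cW$ that
contains every variable of $C$ in $\cW$ whose region contains $x$.
\end{lemma}

\begin{proof}
(a) Popular vertices are not in $G_{Z(\cW)}$, so $m_y$ vanishes on them. Hence
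every child has size at most $\beta|\cW|/M$. A piece of level $d-1$ therefore
has size at most $|\cY|(\beta/M)^{d-1}<M/\beta$. For such a piece, every vertex
of every $B_y$ is popular.

(b) The union of the regions has area at most $k(2k+4)=1/\lambda$. With
probability at least $\lambda A/e$ it contains exactly one Poisson point, and
that point lies in $\Omega$.
\end{proof}

To round at level $i$, we \emph{activate} each piece of that level
independently with some probability $\eta$. For each active piece $\cW$ we draw
$a_Z\sim\mu_Z$, where $Z=Z(\cW)$. Each $y\in\cW$ then receives a value according
to a rule that depends on
\[
  \bar f_y=\E[f_y\mid a_Z].
\]
All other variables receive independent uniform values.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\epsilon=1/1000$, so the slots with $\epsilon_C\le1/100$ have total weight
at least $4/5$. Put $h=k^{1/d}/64$. If $h<1$, a uniformly random assignment
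already proves the bound, so assume $h\ge1$.

We round at a uniformly random level in $\{0,\dots,d-1\}$ with $\eta=1/k$. A
variable $y$ in an active piece takes the value $x\in\{-1,1\}$ with probability
$\frac12(1+x\bar f_y/2)$, independently of the others given $a_Z$.

Fix a slot $C$ with $\epsilon_C\le1/100$. With probability at least
$(1-1/k)^k\ge1/4$, no piece meeting $C$ is active. So if $C$ accepts at least
$2^h$ patterns, it is satisfied with probability at least $2^{h-k}/4$. Assume
from now on that it accepts fewer.

Consider a piece $\cW$, and let $J$ be the set of variables of $C$ in $\cW$.
Call $\cW$ \emph{settled} if $\E\bar f_j^2>1/2$ for at least half of the
$j\in J$. Let $\mathsf{Acc}$ be the event that the witness values satisfy $C$.

\emph{A settled piece gives a gain.} Suppose that $\cW$ is settled and is the
only active piece meeting $C$. Extend $a_Z$ to a random solution on a flat set
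containing all $S_{y_j}$. Given this solution, the rounding reproduces all $k$
witness values with probability
\[
 2^{-k}\prod_{j\in J}\Big(1+\frac{f_j\bar f_j}2\Big)\ge2^{-k}e^Y,
 \qquad Y=\sum_{j\in J}\Big(\frac{f_j\bar f_j}2-\frac{\bar f_j^2}4\Big),
\]
since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. We have
$\E Y=\frac14\sum_{j\in J}\E\bar f_j^2\ge|J|/16$, and always $Y\le|J|/4$. Thus
$\E[Y1_{\mathsf{Acc}}]\ge|J|/16-|J|/400=0.06|J|$. By Jensen's inequality, $C$ is
satisfied with probability at least
\begin{equation}\label{eq:gain}
  0.99\cdot e^{0.06|J|}\cdot2^{-k}.
\end{equation}

\emph{An unsettled piece has a large child.} Suppose that $\cW$ is not settled
and that $R$ is good for $C$. Reveal the labels as in Lemma~\ref{lem:anchor}.
Let $\phi$ be the vector of witness values if $\mathsf{Acc}$ holds, and a special
symbol otherwise. Its entropy is at most $\ln(2^h+1)\le2h$.

Let $\nu(z)$ be twice the mutual information between $\phi$ and the step $z$,
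conditioned on the earlier steps and $a_Z$, and averaged over the order. By the
chain rule, $\sum_z\nu(z)\le4h$. The function $g_j=f_j1_{\mathsf{Acc}}$ is
determined by $\phi$ and takes values in $[-1,1]$, so Pinsker's inequality gives
$\Inc_z(g_j)\le\nu(z)$. If $\E\bar f_j^2\le1/2$, then
Lemma~\ref{lem:anchor}, \eqref{eq:total} and \eqref{eq:robust} yield
\[
 \sum_z\min(m_j(z),\nu(z))\ge\sum_z\min(\Inc_z(f_j),\Inc_z(g_j))
 \ge\frac12-2\sqrt{\epsilon_C}\ge\frac14.
\]

This holds for more than half of the $j\in J$. So the parts of their regions that
lie under the graph of $\nu$ have areas summing to at least $|J|/8$. The pairs
$(z,x)$ under this graph that are in fewer than $|J|/(64h)$ of these regions
contribute at most $|J|/16$ to the sum. The remaining pairs form a set $\Omega$
of area at least $1/16$. The scale is good with probability at least $1/2$. By
Lemma~\ref{lem:split}(b), with probability at least $\lambda/(32e)\ge k^{-8}$,
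some child of $\cW$ contains at least $|J|/(64h)$ variables of $C$.

\emph{Conclusion.} By Lemma~\ref{lem:split}(a), every piece of level $d-1$ is
settled. Start at $\cY$ and pass to a large child until a settled piece is
reached. With probability at least $k^{-8(d-1)}$ this succeeds, and the final
piece has $|J|\ge k/(64h)^{d-1}=64h$. With probability at least $1/(4kd)$ we
round at its level, and it is the only active piece meeting $C$. In that case
\eqref{eq:gain} is at least $2^{h-k}$. The expected value of the assignment is
therefore at least
\[
  \frac45\cdot\frac{k^{-8(d-1)}}{4kd}\cdot2^{h-k}\ge k^{-9d}\,2^{h-k}.\qedhere
\]
\end{proof}

Corollary~\ref{cor:main} follows by taking $d=2$, together with \cite{ST00}, and
by taking $d=\lfloor\log k/(3\log\log k)\rfloor$. For the latter choice,
$k^{1/d}\ge\log^3k$, which is much larger than $d\log k$.

\section{Size bounds for $\MaxCSP{P}$}\label{sec:P}

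Call $P\subseteq[q]^k$ \emph{regular} if, for every $J\subseteq[k]$, the nonempty
fibres of the projection $P\to[q]^J$ all have the same size. Every subgroup is
regular. Write $P_J$ for the image of this projection, and call $J$
\emph{dependent} if $P_J\ne[q]^J$.

A \emph{difference set} of $J$ is a set $\{j\in J:\sigma_j\ne\sigma'_j\}$, where
$\sigma,\sigma'\in P_J$ are distinct. A \emph{move} replaces $J$ by one of its
difference sets. Let $\depth(P)$ be the least number of moves that lead from
$[k]$ to a set that is not dependent, or $\infty$ if there is no such sequence.

\begin{theorem}\label{thm:depth}
Let $P$ be regular and nonempty, and let $1\le d\le\depth(P)$ be an integer. There
is $\epsilon>0$ such that no local reduction to $\MaxCSP{P}$ with completeness
$1-\epsilon$ and soundness $|P|/q^k+\epsilon$ has size $o(n^d)$.
\end{theorem}

\subsection{Theorem~\ref{thm:depth}}

The chain rule loses a large factor in the size of $J$ in each round. We replace
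it by the following statement: a pattern cannot be learned without steps that are
informative about a whole difference set.

\begin{lemma}\label{lem:mart}
For all $q,k$ and $\xi\in(0,1]$ there is $c>0$ with the following property. Let
$P\subseteq[q]^k$ and $J\subseteq[k]$. Let $\phi$ be a $P_J$-valued random variable
that is determined by the last term of a finite filtration. Regard $\phi_j$ as a
basis vector of $\R^q$, and let $I_j(i)$ be the expected squared change in its
conditional expectation at step $i$. If $\sum_iI_j(i)\ge\xi$ for some $j\in J$, then
\[
  \sum_i\max_K\min_{j\in K}I_j(i)\ge c,
\]
where $K$ ranges over the difference sets of $J$.
\end{lemma}

\begin{proof}
Let $m=|P_J|$, so that $m\ge2$. Let $\Delta$ be the simplex of distributions $p$ on
$P_J$, and write $p^{(j)}$ for the $j$th marginal. For $B\subseteq J$, put
$\Phi_B(p)=\sum_{j\in B}\|p^{(j)}\|^2$. We construct a function $\Psi\ge0$ on
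$\Delta$ and constants $c_0,C_0>0$ such that:
\begin{itemize}
\item[(i)] $\Psi=0$ at the vertices, and $\Psi(p)=c_0$ if
  $\max_\sigma p_\sigma<1-\xi/4$;
\item[(ii)] $\Psi+C_0\Phi_B$ is convex whenever $B$ meets every difference set.
\end{itemize}

Near a vertex $\sigma$, use the coordinates
$x=(p_{\sigma'})_{\sigma'\ne\sigma}$, and let $\rho=\|x\|_2$. Put
\[
 \alpha=1-\frac1{2k^2m},\qquad \rho_1=\frac{\xi}{4\sqrt m},\qquad
 F(x)=\rho^\alpha-\rho_1^{\alpha-1}\|x\|_1 .
\]
Note that $\|x\|_1$ is linear on $\Delta$, and that
$\rho\le\|x\|_1\le\sqrt m\rho$. Thus $F\le0$ when $\rho=\rho_1$. Define
$\rho_0<\rho_1$ by $\rho_0^{\alpha-1}=2\sqrt m\rho_1^{\alpha-1}$, and put
$c_0=\rho_0^\alpha/6$. Then $F\ge3c_0$ when $\rho=\rho_0$. The neighbourhoods
$\{\rho\le\rho_1\}$ of different vertices are disjoint. Let $\Psi=c_0$ outside
them, and inside them let
\[
 \Psi=\begin{cases}
  \max(F-c_0,\,0)&\text{if }\rho\le\rho_0,\\
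  \max(F-c_0,\,c_0)&\text{if }\rho_0\le\rho\le\rho_1.
 \end{cases}
\]
Property (i) is immediate. Near $\rho=\rho_0$ we have $\Psi=F-c_0$, near
$\rho=\rho_1$ we have $\Psi=c_0$, and for $\rho^\alpha<c_0$ we have $\Psi=0$. So
locally $\Psi$ is either constant, or the maximum of a constant and $F-c_0$ on a set
where $\rho\ge\rho_2:=c_0^{1/\alpha}/2$. Convexity is local and is preserved by
maxima. For (ii) it therefore suffices that $F+C_0\Phi_B$ has nonnegative second
derivatives where $\rho_2\le\rho\le1$.

Write a direction as $v=s\,x/\rho+v_\perp$ with $v_\perp\perp x$. The second
derivative of $F$ along $v$ is
$\alpha\rho^{\alpha-2}(\|v_\perp\|^2-(1-\alpha)s^2)$. Consider the linear form
\[
 \ell_B(v)=\sum_{\sigma'\ne\sigma}|\{j\in B:\sigma'_j\ne\sigma_j\}|\,v_{\sigma'}.
\]
Its coefficients lie in $[1,k]$, because $B$ meets every difference set. Hence
$\ell_B(x/\rho)\ge1$, and so $|s|\le|\ell_B(v)|+k\sqrt m\|v_\perp\|$. This gives
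$(1-\alpha)s^2\le\ell_B(v)^2/k+\|v_\perp\|^2$. The second derivative of $F$ is thus
at least $-\rho_2^{-2}\ell_B(v)^2/k$. On the other hand, $-\ell_B(v)$ is the
derivative of $\sum_{j\in B}p^{(j)}(\sigma_j)$, so the second derivative of $\Phi_B$
is at least $2\ell_B(v)^2/k$. Therefore (ii) holds with $C_0=\rho_2^{-2}$.

Now let $p_i$ be the conditional law of $\phi$ after step $i$, and put
$\kappa_i=\max_K\min_{j\in K}I_j(i)$. The set $B=\{j:I_j(i)\le\kappa_i\}$ meets
every difference set. By (ii) and Jensen's inequality,
\[
 \E\Psi(p_{i-1})-\E\Psi(p_i)\le C_0\sum_{j\in B}I_j(i)\le C_0k\kappa_i .
\]
The final $p_i$ is a vertex, so $\E\Psi(p_0)\le C_0k\sum_i\kappa_i$. By assumption
$\E[1-\|p_0^{(j)}\|^2]\ge\xi$ for some $j$, and
$1-\|p^{(j)}\|^2\le2(1-\max_\sigma p_\sigma)$. So $\max_\sigma p_0(\sigma)<1-\xi/4$
with probability at least $\xi/2$, and (i) gives $\E\Psi(p_0)\ge c_0\xi/2$. The
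constants depend only on $k$, $m$ and $\xi$, and $m\le q^k$.
\end{proof}

For a variable $y$ in a piece, call $1-\E\|\bar f_y\|^2$ its \emph{uncertainty}. It
bounds the probability that $f_y$ differs from its most likely value given $a_Z$.

\begin{lemma}\label{lem:move}
For every $\xi\in(0,1]$ there are $p(\xi),\epsilon(\xi)\in(0,1]$, depending only on
$\xi,q,k$, such that the following holds. Let $C$ be a slot with
$\epsilon_C\le\epsilon(\xi)$. Let $J$ be a set of its variables that lie in a piece
$\cW$, one of which has uncertainty above $\xi$. Then with probability at least
$p(\xi)$, some child of $\cW$ contains a difference set of $J$.
\end{lemma}

\begin{proof}
Suppose that $R$ is good for $C$, and reveal the labels as in
Lemma~\ref{lem:anchor}. Let $\phi$ be the pattern formed by the literals of $C$ under
the witness values if this pattern is in $P$, and a fixed element of $P$ otherwise.
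Permuting $[q]$ does not change increments. So \eqref{eq:robust} gives
$\sum_z|\Inc_z(f_j)-\Inc_z(\phi_j)|\le3\sqrt{\epsilon_C}$ for each $j$.

For small $\epsilon_C$, Lemma~\ref{lem:mart} therefore applies to $\phi_J$ with
parameter $\xi/2$, for every order of the trees. Let $c$ be its constant. There are at
most $2^k$ difference sets, and an average of minima is at most the minimum of the
averages. So some difference set $K$ satisfies
$\sum_z\min_{j\in K}\Inc_z(\phi_j)\ge c/2^k$. Consequently
\[
 \sum_z\min_{j\in K}m_j(z)\ge\frac c{2^k}-3k\sqrt{\epsilon_C}\ge\frac c{2^{k+1}}
\]
for small $\epsilon_C$. Apply Lemma~\ref{lem:split}(b) to the intersection of the
regions of the variables in $K$, and recall that $R$ is good with probability at least
$1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Put $g_0=1$, and define in turn, for $0\le i<d$,
\[
 \kappa_i=\frac{g_i}{4dq^k},\qquad \xi_i=\frac{\kappa_i}{8k^2},\qquad
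 g_{i+1}=g_i\,p(\xi_i).
\]
Let $\epsilon_0=\min_i\epsilon(\xi_i)$, and choose $\epsilon>0$ with
\[
 \epsilon\le\frac{\epsilon_0}4,\qquad
 \epsilon<\frac{|P|}{q^k}\cdot\frac{\kappa_{d-1}^2}{16k^2}.
\]
Suppose that there is a reduction of size $o(n^d)$. For a slot $C$, let $\mathcal E_i$
be the event that some piece of level $i$ contains a dependent set of variables of $C$,
all of uncertainty at most $\xi_i$.

\emph{Choosing a level.} Let $\epsilon_C\le\epsilon_0$. Start with the piece $\cY$ and
the set $J=[k]$. At level $i$, stop if all variables of $J$ have uncertainty at most
$\xi_i$. Otherwise, if possible, pass to a child and a difference set of $J$ contained
in it. By Lemma~\ref{lem:split}(a) we stop at level $d-1$ if we reach it. Since
$d\le\depth(P)$, every set $J$ that we meet is dependent. So stopping at level $i$
implies $\mathcal E_i$.

Let $r_i$ be the probability of reaching level $i$, and $s_i$ that of stopping there.
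Lemma~\ref{lem:move} gives $r_{i+1}/g_{i+1}\ge(r_i-s_i)/g_i$. As $r_0=1$ and
$s_{d-1}=r_{d-1}$, we get $\sum_is_i/g_i\ge1$. The slots with
$\epsilon_C\le\epsilon_0$ have weight at least $1/2$. Hence there is a level $i$ with
\[
  \E_C\Pr[\mathcal E_i]\ge\frac{g_i}{2d}=2q^k\kappa_i.
\]

\emph{Rounding.} Round at this level with $\eta=\kappa_i/(4k^2)$. A variable in an
active piece takes its most likely value given $a_Z$ if its uncertainty is at most
$\xi_i$. Otherwise it takes a uniform value.

If no piece meeting $C$ is active, $C$ is satisfied with probability $|P|/q^k$. Suppose
that exactly one is active, and let $J$ be the set of variables of $C$ in it with
uncertainty at most $\xi_i$. With probability at least $1-\epsilon_C-k\xi_i$, the
literals in $J$ form a pattern of $P_J$. By regularity, $C$ is then satisfied with
probability
\[
  \frac{|P|}{q^k}\cdot\frac{q^{|J|}}{|P_J|}.
\]
The second factor is always at least $1$, and it is at least $1+q^{-k}$ if $J$ is
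dependent.

At most $k$ pieces meet $C$. Each is the only active one with probability between
$\eta/2$ and $\eta$, and two or more are active with probability at most $k^2\eta^2$.
The expected value of the assignment, divided by $|P|/q^k$, is therefore at least
\[
 1+\eta\Big(\frac{\E_C\Pr[\mathcal E_i]}{2q^k}-2k(2\epsilon+k\xi_i)-k^2\eta\Big)
 \ge1+\frac{\eta\kappa_i}4=1+\frac{\kappa_i^2}{16k^2}.
\]
So the value exceeds $|P|/q^k+\epsilon$, contradicting soundness.
\end{proof}

\subsection{Theorems \ref{thm:RS} and \ref{thm:Had}}

The upper bound in Theorem~\ref{thm:RS} is Chan's construction with two summands
omitted. Identify $[q]$ with an abelian group, and consider $k$-partite instances whose
literals are shifts. For a character $\chi$ of $[q]^k$, the \emph{bias} of an instance
is the maximum, over all assignments, of $|\E_C\chi(\text{literals of }C)|$. The
\emph{direct sum} of several instances has tuples of variables as its variables. It
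draws one constraint from each instance independently and adds their shifts.

\begin{theorem}[Chan \cite{Chan}]\label{thm:chan}
Let $P\subseteq[q]^k$ be a balanced pairwise independent subgroup.
\begin{enumerate}
\item[(a)] For each $j\in[k]$ and $\eta>0$ there is a reduction from Label Cover to
  $\MaxCSP{P}$ with completeness $1-\eta$ such that, if the Label Cover value is below a
  constant threshold, every $\chi$ that is nontrivial on coordinate $j$ has bias at most
  $\eta$. It picks an edge $uv$, sends query $j$ to the long code of $v$, and sends the
  other queries to long codes of $u$.
\item[(b)] For every $\chi$, the bias of a direct sum is at most the smallest bias of a
  summand.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:RS}]
For the upper bound, take the direct sum of the instances in (a) for $j=1,\dots,k-2$.
The witness function of a tuple is the sum of the witness functions of its entries. This
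is a local reduction of size $O(n^{k-2})$ and completeness at least $1-k\eta$. The
indicator of $P$ is the average of the characters that are trivial on $P$. By pairwise
independence, each nontrivial such character is nontrivial on at least three coordinates,
hence on one of the first $k-2$. So the soundness is at most $|P|/q^k+\eta$. Take
$\eta=\epsilon/k$.

For the lower bound, two distinct patterns of $P$ agree in at most one coordinate, so a
move removes at most one element. Every set of at least three coordinates is dependent.
Hence $\depth(P)\ge k-2$, and Theorem~\ref{thm:depth} applies.
\end{proof}

The lower bound uses no algebraic structure. It holds for every $P$ in which each pair of
coordinates takes each pair of values exactly once.

\begin{proof}[Proof of Theorem~\ref{thm:Had}]
A move intersects $J$ with the set on which some linear function equals $1$. After
$i\ge1$ moves, $J$ is thus an affine subspace of dimension at least $\ell-i$. If this
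dimension is at least $2$, then $J$ contains four vectors that sum to zero, and so it is
dependent. The full set is dependent as well. Hence $\depth(P)\ge\ell-1$, and
Theorem~\ref{thm:depth} applies.
\end{proof}

\section{Discussion}

For local reductions, the step from $2^{O(\sqrt k)}/2^k$ to $O(k)/2^k$ has to be paid for
in size, and Chan's direct sum pays the right price for the Reed--Solomon predicate.
Several questions remain.

For boolean variables, the exponent needed for soundness $O(k)/2^k$ lies between
$\Omega(\log k/\log\log k)$ and $O(k)$. We do not know its order, nor whether
Theorem~\ref{thm:main} is tight for $d\ge3$. Our proof also uses completeness close to
$1$, and gives nothing for reductions with very small completeness.

Theorem~\ref{thm:depth} never gives a finite depth above $k$. We suspect that for pairwise
independent predicates without group structure, such as those coming from generic
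projective planes, no exponent independent of $\epsilon$ suffices. This would mean that
the growing exponent of the Unique Games route is inherent in the theorem of Austrin and
Mossel.

Finally, it is open whether nearly exponential hardness of these predicates follows from
that of 3SAT. By our results, a proof through Label Cover would have to use special
structure of the instances, or else give up locality, for example by encoding the
labelling with a global error-correcting code.

\appendix
\section{Local solutions of the random instance}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Use the bipartite configuration model. For fixed $D$, the graph is simple and has the
required girth with probability bounded away from zero; see, for example, \cite{MWW}. Put
$\eta=1/(4D)$. For $\gamma\le1/4$, the probability that some $i\le\gamma n$ vertices span
more than $(1+\eta)i$ edges is at most
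\[
 \sum_{i\le\gamma n}\binom{2n}{i}2^{Di}\Big(\frac{2i}n\Big)^{(1+\eta)i}
 \le\sum_{i\le\gamma n}\big(C_D\,(i/n)^\eta\big)^i,
\]
where $C_D$ depends only on $D$. This is $o(1)$ if $\gamma$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
(a) We may assume that $X$ is nonempty. As long as some check is not inside the current set
but has at least two neighbours in it, add all neighbours of that check. After $2|X|$ steps,
the current set and the chosen checks would span $2D|X|$ edges on at most $(2D-1)|X|$
vertices, contrary to Lemma~\ref{lem:graph}. So the process stops earlier, with at most
$2D|X|$ points.

(b) Every nonempty set $\cA$ of checks inside $X'$ has a member that shares at most two
points with the other members. Otherwise the subgraph on $\cA$ and the shared points has
degree at least $3$ on one side and at least $2$ on the other. It then has at least $6/5$
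edges per vertex. By regularity it has at most $2|X'|\le\gamma n$ vertices, which
contradicts Lemma~\ref{lem:graph}.

So the checks inside $X'$ but not inside $X$ can be ordered so that each shares at most two
points with the earlier ones. Each also has at most two points in $X$. Extend the solution
one check at a time. If $i\le4\le t$ neighbours of the check are already labelled, there are
exactly $Q^{t-i}$ choices. The points that remain at the end are free.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:instance}]
Let $b$ be uniform. A fixed labelling satisfies each edge independently with probability
$1/Q$. So the value exceeds $\delta$ with probability at most
\[
  Q^{(t+1)n}\,2^{Dn}\,Q^{-\delta Dn}\le(2Q^{-\delta/2})^{Dn}\le2^{-Dn}.
\]

Now consider the planted instance, in which all labels are uniform and
$b_e=a_v-a_u(\zeta_e)$ for $e=uv$. Here the labelling satisfies every edge, so the witness
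values violate a random slot with probability at most $\epsilon$.

Fix a slot. It can output only boundedly many constraints. Hence there is a closed set $X$ of
bounded size, independent of $b$, that covers everything read by the slot and by the witness
functions of the variables it may use. That is, each point read is in $X$, and each check
read, or incident to an edge read, is inside $X$. Let $b'$ be the restriction of $b$ to the
edges at checks inside $X$.

In the planted instance, $(a_X,b')$ is uniform over all pairs for which $a_X$ is a solution.
By Lemma~\ref{lem:closure}(b), applied to $\emptyset\subseteq X$, the number of solutions is
positive and does not depend on $b'$. So $b'$ is uniform and, given $b'$, the labels $a_X$
have law $\mu_X$. It follows that $\E_b\E_C[\epsilon_C]\le\epsilon$ for uniform $b$. By
Markov's inequality, $\E_C[\epsilon_C]\le2\epsilon$ with probability at least $1/2$. Some $b$
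therefore has both properties.
\end{proof}

\end{document}
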